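\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,bm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newenvironment{proof}{{\bf Proof:\,}}{\hspace*{\fill}\rule{1.2ex}{1.2ex}\\ }
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\dv}{\mathrm{div}}
\newcommand{\supp}{\mathrm{supp}\,}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\clock}{\mathbf{t}}

\begin{document}

\title{Backward Non-Uniqueness for the Heat Flow\\ on Finsler Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{}

Does the heat flow on a Finsler manifold determine its own past? On a compact Riemannian manifold it does, since the heat semigroup is injective. On a Finsler space $(M,F,m)$, Ohta and Sturm \cite{OS1} constructed a \emph{nonlinear} heat semigroup $(P_t)_{t\ge0}$, which is the gradient flow of the energy in $L^2$ and of the entropy in the Wasserstein space. The underlying equation is autonomous and uniformly parabolic. For smooth data $F$ and $m$, it is singular only where the gradient of the solution vanishes.

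We prove that this singularity is enough to destroy backward uniqueness. In each dimension $n\ge5$ we construct a smooth, strongly convex, reversible Finsler torus on which \emph{two different $\mathcal C^\infty$-solutions of the heat equation merge in finite time}. The ellipticity constants of the metric can be taken arbitrarily close to the Riemannian value $1$. The proof rests on two observations:
\begin{itemize}
\item near a degenerate critical point of a smooth solution, the coefficients of the linearized equation can oscillate infinitely often in finite time;
\item away from the critical points, the direction of the gradient serves as a \emph{clock}, through which one time-independent metric imitates time-dependent controls.
\end{itemize}

\section{The Heat Semigroup on a Finsler Space}\label{sc:pre}

\subsection{Notation and Basic Estimates}

Let $M$ be a compact manifold without boundary and $m$ a smooth positive measure on it. We describe a Finsler structure $F$ by its \emph{Hamiltonian}
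\[ H(X,p):=\tfrac12F^{*2}(X,p),\qquad X\in M,\ p\in T_X^*M. \]
Smooth, strongly convex, reversible Finsler structures correspond exactly to functions $H$ which are even and $2$-homogeneous in $p$, and which off the zero section are smooth with positive definite Hessian $H_{pp}$. Norms $\|H\|_{\mathcal C^N}$ are taken on a fixed cosphere bundle. The heat equation is
\begin{equation}\label{eq:heat}
\partial_tu=\bm\Delta u=\dv\,H_p(X,Du),
\end{equation}
with the divergence taken with respect to $m$. We write $u_t=u(t,\cdot)$, $\dot u=\partial_tu$ and $\|\cdot\|=\|\cdot\|_{L^2(m)}$.

Each initial datum in $H^1(M)$ has a unique solution, and any two solutions satisfy
\begin{equation}\label{eq:contr}
\|u_t-v_t\|^2+c\int_s^t\!\!\int_M|Du-Dv|^2\,dm\,dt'\le\|u_s-v_s\|^2\qquad(s\le t),
\end{equation}
where $c>0$ depends only on the ellipticity of $H$ (\cite[Theorem 3.4, Proposition 3.5]{OS1}). As in \cite{OS1}, $\kappa_M,\kappa^*_M\in(0,1]$ denote the uniform smoothness and convexity constants. They equal $1$ precisely in the Riemannian case. If $(1-\eta)g^*\le H_{pp}\le(1+\eta)g^*$ for a Riemannian cometric $g^*$, then both are at least $(1-\eta)/(1+\eta)$.

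We need the $\mathcal C^{1,\alpha}$-regularity of \cite[Theorem 4.9]{OS1} together with the dependence of its constants (see Appendix \ref{ap:1}). Put $\T=\R/2\pi\mathbb Z$.

\begin{lemma}\label{lm:reg}
Let $M=\T^n$, and assume $\lambda^{-1}\le H_{pp}\le\lambda$ and $|H_{pX}|\le L|p|$ in the standard coordinates. There are $\alpha=\alpha(n,\lambda)>0$ and $C=C(n,\lambda,L,m)$ such that every solution $v$ on $[-1,T]\times M$ satisfies $\|v_t\|_{\mathcal C^{1,\alpha}}\le C\|v_{-1}\|$ for $-1/2\le t\le T$.
\end{lemma}

\subsection{The Main Result}

\begin{thm}[Merging Solutions]\label{th:main}
Let $n\ge5$ and $\varepsilon>0$. On $M=\T^n$ there exist a smooth, strongly convex, reversible Finsler structure $F$ with $\kappa_M,\kappa_M^*\ge1-\varepsilon$, a smooth measure $m$, and two solutions $u,v\in\mathcal C^\infty([-1,0]\times M)$ of the heat equation such that
\[ u_t\ne v_t\quad\text{for all }t<0,\qquad u_0=v_0. \]
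In particular, $P_t$ is not injective for any $t>0$.
\end{thm}

For \emph{linear} parabolic equations, backward uniqueness holds if the coefficients are Lipschitz in time (Lions and Malgrange \cite{LM}; see \cite{DP} for Osgood moduli). It fails for H\"older coefficients by examples of Miller \cite{Mi} and Mandache \cite{Ma}, which build on an elliptic example of Pli\'s \cite{Pl}. From these works we borrow the idea of passing a solution from one Fourier mode to a higher one infinitely often. A recent elliptic use of that scheme, for the Monge--Amp\`ere equation, is \cite{Lu}. In the linear examples the rough dependence on time is prescribed. Here the data are smooth and independent of time, so the solution itself has to produce the roughness, and the errors due to the nonlinearity have to be removed.

Driving a linear non-autonomous system by an autonomous one is a device used by Eden, Kalantarov and Zelik \cite{EKZ} to obtain super-exponential attraction for abstract semilinear equations. Designing an integrand around a given solution is familiar from singular minimizers, see for instance \cite{MS}. Concerning the Finsler heat flow, it is known that Wasserstein contraction fails \cite{OS2} while the Bochner and Li--Yau inequalities survive \cite{OS3}. We know of no earlier result on the injectivity of $P_t$.

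\medskip

In Chapter \ref{sc:ref} we construct $u$ and a first Hamiltonian $H_0$. Along $u$, this Hamiltonian lowers the conductivity in one group of directions on a small set, which we call a \emph{well}, and it does so in every second one of a sequence of time intervals accumulating at $0$. In Chapter \ref{sc:clock} we show how very small changes of the Hamiltonian steer the low modes of $v-u$. In Chapter \ref{sc:merge} the two are combined to push $v-u$ to infinite frequency in finite time.

\section{The Reference Solution}\label{sc:ref}

Fix $n\ge5$ and write the points of $M=\T^n$ as
\[ X=(x,y,z)\in\T^{n-4}\times\T\times\T^3. \]
Fix also an even function $\chi\in\mathcal C_c^\infty((-2,2))$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$. The construction depends on a small parameter $\delta>0$, to be chosen in Section \ref{ss:modes}. We set
\[ q:=1-\frac{\delta}{200},\qquad t_\ell:=-q^\ell,\qquad h_\ell:=t_{\ell+1}-t_\ell=(1-q)q^\ell, \]
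and call $[t_\ell,t_{\ell+1}]$ the \emph{$\ell$-th stage}. Unless stated otherwise, constants $c,C,C_N$ may depend on $n$ and $\delta$ but not on $\ell$, and $o(\cdot)$ refers to $\ell\to\infty$.

\subsection{A Weighted Torus}

Choose a smooth, positive, even, $\pi$-periodic function $\rho$ with
\[ \rho(s)=e^{-(\sin^2s)/2}\cos s\quad\text{for }|s|\le\tfrac12,\qquad\int_0^{\pi/2}\rho(s)\sin s\,ds=1. \]
The function $\Phi(s):=\int_s^{\pi/2}\rho(s')\sin s'\,ds'$ is $2\pi$-periodic, has the sign of $\cos s$, and has simple zeros at $\pm\pi/2$. Hence $\Phi/\cos$ is smooth and positive. Define
\[ dm:=\rho(z_1)\rho(z_2)\rho(z_3)\,dx\,dy\,dz,\qquad
\Delta_z:=\sum_{\mu=1}^3\frac{\mu}{\rho(z_\mu)}\,\partial_{z_\mu}\Big(\frac{\Phi(z_\mu)}{\cos z_\mu}\,\partial_{z_\mu}\Big). \]
Then $\Delta_z\sin z_\mu=-\mu\sin z_\mu$. On the cube $Q_0=\{|z_\mu|<1/2\}$ we use the coordinates $\zeta_\mu=\sin z_\mu$ and write $\partial_\mu=\partial/\partial\zeta_\mu$. There $\Phi(z_\mu)=e^{-\zeta_\mu^2/2}$, so that
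\begin{equation}\label{eq:OU}
dm=e^{-|\zeta|^2/2}\,dx\,dy\,d\zeta,\qquad\Delta_z=\sum_{\mu=1}^3\mu\,(\partial_\mu^2-\zeta_\mu\partial_\mu).
\end{equation}

Take $\chi_*\in\mathcal C_c^\infty(Q_0)$ equal to $1$ on a cube $Q_1$ centered at $0$, and an open cube $Q_2$ whose closure lies in $Q_0\setminus\supp\chi_*$. On $Q_0$ we also use the linear coordinates
\[ s_1:=-(3\zeta_1+2\zeta_2+\zeta_3),\qquad s_2:=\zeta_2,\qquad s_3:=\zeta_3. \]
Let
\[ U(s_2,s_3):=\sum_{j\ge j_0}q^{2j}\Big\{\big(s_2-\tfrac1j\big)\,\chi\big(8j^2(s_2-\tfrac1j)\big)+j^{-3}\chi\big(16j^2(s_2-\tfrac1j)\big)\sin(j^3s_3)\Big\}. \]
The summands have disjoint supports and the series converges in $\mathcal C^\infty$. Take $j_0$ so large that $\|U\|_{\mathcal C^2}\le1$ and that the $O(1/j)$ in the following property is at most $1/2$ in modulus:
\begin{equation}\label{eq:U}
\partial_{s_3}U\ne0\quad\Longrightarrow\quad\partial_{s_2}U=q^{2j}\big(1+O(1/j)\big)\ \text{ for some }j\ge j_0.
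\end{equation}
Finally put
\[ Z:=C_*+\chi_*\cdot(U-\zeta_1-\zeta_2-\zeta_3),\qquad a:=4+\frac{\Delta_zZ}{Z}, \]
where $C_*$ is independent of $\delta$ and so large that $Z\ge2$ and $3\le a\le5$ on $\T^3$. The operator
\[ \Delta:=\Delta_x+a(z)\,\partial_y^2+\Delta_z \]
is the linear weighted Laplacian of a Riemannian cometric $g^*$ and the measure $m$. The ellipticity bounds of $g^*$ do not depend on $\delta$. Since $\Delta(Z\cos y)=-4Z\cos y$, the function
\begin{equation}\label{eq:u}
u(t,X):=\sum_{\mu=1}^3e^{-\mu t}\sin z_\mu+e^{-4t}Z(z)\cos y
\end{equation}
solves $\partial_tu=\Delta u$. It does not depend on $x$. The point $(y,z)=0$ is a degenerate critical point of $u_0$.

\subsection{An Intermittent Well}

For a covector $p$ over $Q_0$, let $p_x,p_y,p_1,p_2,p_3$ be its components in the coordinates $x,y,s_1,s_2,s_3$. Write $\tau=-t$. For $p=Du$, $z\in Q_1$ and $|y|\le1$, differentiating \eqref{eq:u} gives
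\begin{equation}\label{eq:Du}
\begin{gathered}
|p_y|=e^{4\tau}Z|\sin y|\ge|y|,\qquad p_1=\tau+O(\tau^2+y^2),\\
p_i=e^{4\tau}\cos y\;\partial_{s_i}U+O(\tau^2+y^2)\quad(i=2,3).
\end{gathered}
\end{equation}
Indeed, $\sum_\mu(e^{\mu\tau}-e^{4\tau}\cos y)\,d\zeta_\mu=\tau\,ds_1+O(\tau^2+y^2)$.

Choose smooth functions with values in $[0,1]$ as follows:
\begin{itemize}
\item $\chi_0(y,z)$ equals $1$ near $0$ and is supported in $\{|y|\le r_1\}\times Q_1$, with $r_1$ small;
\item $\beta_2(1-(1-q)\theta)$ equals $1$ for $\theta\in[\frac13,\frac23]$ and $0$ for $\theta\notin[\frac14,\frac34]$;
\item $\beta_3$ equals $1$ on $[\frac12,\frac32]$ and is supported in $[\frac14,2]$.
\end{itemize}
Put
\[ b(X,p):=\chi_0(y,z)\,\chi(2p_y/p_1)\,\beta_2(p_1/p_2)\,\beta_3(p_3/p_1), \]
with $b:=0$ where $p_1p_2=0$, and
\begin{equation}\label{eq:H0}
H_0(X,p):=\frac12g^*(p,p)-\frac\delta2\,b(X,p)\,\chi\Big(\frac{|p_x|}{r_0|p_1|}\Big)|p_x|^2 .
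\end{equation}
On the support of the last term we have $|p|\le C|p_1|$. Thus $H_0$ is even, $2$-homogeneous and smooth off the zero section. The second $p_x$-derivatives of the last term are bounded by $\delta$ times a constant depending only on $\chi$ and $n$. All its other second $p$-derivatives tend uniformly to $0$ as $r_0\to0$. We can therefore fix $r_0$ such that
\begin{equation}\label{eq:ell}
(1-C_1\delta)g^*\le(H_0)_{pp}\le(1+C_1\delta)g^*,
\end{equation}
with $C_1$ independent of $\delta$.

If $p_x=0$, then $(H_0)_p=g^*p$. Consequently \emph{every $x$-independent solution of $\partial_t=\Delta$ solves \eqref{eq:heat} for $H_0$}, and in particular $u$ does. The operator obtained by linearizing at $u$ is
\begin{equation}\label{eq:lin0}
\Delta-\delta\,b(X,Du_t)\,\Delta_x .
\end{equation}

\begin{lemma}\label{lm:well}
Let $\ell$ be large and $t=t_\ell+\theta h_\ell$ with $\theta\in[0,1]$.
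\begin{itemize}
\item[{\rm(i)}] $|Du_t|\ge c|t|$ on $\supp\chi_0$.
\item[{\rm(ii)}] $b(X,Du_t)=0$ on all of $M$, unless $\ell$ is even and $\theta\in[\frac15,\frac45]$.
\item[{\rm(iii)}] If $\ell$ is even, there is a ball $B_\ell\subset\T^4$ of radius $c|t_\ell|$ such that $b(X,Du_t)=1$ whenever $(y,z)\in B_\ell$ and $\theta\in[\frac25,\frac35]$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By \eqref{eq:Du}, we have $|p_y|\ge\tau$ if $|y|\ge\tau$, and $p_1\ge\tau/2$ otherwise.

(ii) Suppose $b(X,Du_t)\ne0$. Then $|y|\le|p_y|\le|p_1|\le\tau+C(\tau^2+y^2)$. As $r_1$ is small, this forces $|y|\le3\tau$, and hence $p_1=\tau+O(\tau^2)$. Both $p_2$ and $p_3$ are comparable to $p_1$. Thus $\partial_{s_2}U$ and $\partial_{s_3}U$ are comparable to $\tau$, and \eqref{eq:U} yields $j$ with $q^{2j}$ comparable to $\tau$. In particular $j\to\infty$ as $\ell\to\infty$, so that
\[ p_1/p_2=(1+o(1))\,\tau/q^{2j}. \]
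The support condition on $\beta_2$ now gives $\tau=q^{2j}(1-(1-q)\theta')$ with $\theta'\in[\frac15,\frac45]$. This means $\ell=2j$ and $\theta=\theta'$.

(iii) Let $\ell=2j$ and center the ball at $y=s_1=s_3=0$, $s_2=1/j$. Since $|t_\ell|=o(j^{-3})$, on this ball both $\partial_{s_2}U$ and $\partial_{s_3}U$ equal $(1+o(1))q^{2j}$, and $|p_y|\le Cc\tau$. For small $c$, each factor of $b$ equals $1$ by \eqref{eq:Du}.
\end{proof}

\section{The Gradient as a Clock}\label{sc:clock}

In this chapter we work on the open set
\[ W:=\T^{n-4}\times\T\times Q_2, \]
where $H_0=g^*/2$, $Z=C_*$ and $a=4$. There
\begin{equation}\label{eq:P}
\partial_\mu u=e^{-\mu t}\qquad(\mu=1,2,3).
\end{equation}
Hence the $0$-homogeneous even function
\[ \clock(p):=\log\frac{p(\partial_1)}{p(\partial_2)},\qquad\text{defined for }p(\partial_1)p(\partial_2)>0, \]
satisfies $\clock(Du_t)=t$ throughout $W$.

\subsection{Time-Dependent Coefficients from a Fixed Metric}

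\begin{defn}\rm
A time-dependent vector field $E$ on $W$ is \emph{admissible} if $Du(E)=D\dot u(E)=0$. A time-dependent symmetric bilinear form $S$ on $T^*W$ is \emph{admissible} if $S(Du,\cdot)=S(D\dot u,\cdot)=0$.
\end{defn}

By \eqref{eq:P}, for each vector field $E$ there is a unique combination $\pr E$ of $\partial_1$ and $\partial_2$ such that $E-\pr E$ is admissible. The map $\pr$ is pointwise linear with smooth bounded coefficients.

Fix a smooth, even, $0$-homogeneous function $\Xi(p)$ supported in $\{p(\partial_1)p(\partial_2)>0\}$ and equal to $1$ near all the covectors $Du_t(X)$ with $X\in\overline W$ and $t\in[-1,0]$. For admissible $S$ with compact support in $(-1,0)\times W$, define
\[ H_S(X,p):=\tfrac12\,\Xi(p)\;S\big(\clock(p),X\big)(p,p). \]
This function is even, $2$-homogeneous and independent of time. It satisfies $\|H_S\|_{\mathcal C^N}\le C_N\|S\|_{\mathcal C^N}$ and vanishes near every $p$ for which $\clock(p)$ lies outside the time support of $S$.

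\begin{lemma}\label{lm:real}
For $t\in[-1,0]$ we have $(H_S)_p(X,Du_t)=0$ and $(H_S)_{pp}(X,Du_t)=S(t,X)$.
\end{lemma}

\begin{proof}
Let $p=Du_t+p'$ with $p'$ small, and let $t'=\clock(p)=t+O(|p'|)$. By admissibility,
\[ S(t')(p,p)=S(t')(p-Du_{t'},p-Du_{t'}). \]
Moreover $p-Du_{t'}=p'-(t'-t)D\dot u_t+O(|p'|^2)$, and $S(t)$ annihilates $D\dot u_t$. Thus $2H_S(X,p)=S(t)(p',p')+O(|p'|^3)$.
\end{proof}

Adding $H_S$ to the Hamiltonian therefore keeps $u$ a solution, and it adds $\dv(S\,D\cdot)$ to the linearized operator.

\subsection{Steering the Low Modes}

The fluxes which arise in this way are admissible. The next lemma shows that this is no restriction. It is an instance of Gromov's algebraic solvability of underdetermined systems \cite[\S2.3.8]{Gr}, used in control theory by Coron and Lissy \cite{CL}. Put $\mathcal L:=\partial_t-\Delta$.

\begin{lemma}\label{lm:alg}
For each smooth vector field $E_0$ with compact support in $(-1,0)\times W$, there are an admissible field $E$ and a function $r'$ such that
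\[ \dv E=\dv E_0+\mathcal Lr'. \]
Both are obtained from $E_0$ by fixed linear differential operators with smooth coefficients on $[-1,0]\times\overline W$. In particular, their supports lie in $\supp E_0$.
\end{lemma}

\begin{proof}
By \eqref{eq:OU}, $\mathsf d_\mu f:=\dv(f\partial_\mu)=\partial_\mu f-\zeta_\mu f$ satisfies $\Delta\mathsf d_\mu=\mathsf d_\mu\Delta-\mu\,\mathsf d_\mu$. With $(c_1,c_2,c_3)=(1,-2,1)$, set
\[ T_jf:=\sum_{\mu=1}^3c_\mu\,\mu^je^{\mu t}\,\mathsf d_\mu f\qquad(j=0,1,2). \]
Then $\mathcal LT_j=T_j\mathcal L+2T_{j+1}$ for $j=0,1$, and so
\[ T_1f=-\tfrac12T_0\mathcal Lf+\tfrac12\mathcal LT_0f,\qquad
T_2f=\tfrac14T_0\mathcal L^2f+\mathcal L\big(\tfrac12T_1f-\tfrac14T_0\mathcal Lf\big). \]
By Vandermonde's determinant, $\mathsf d_\mu f$ is a constant linear combination of the functions $T_j(e^{-\mu t}f)$. It follows that $\dv(\pr E_0)=T_0f-\mathcal Lr'$, where $f$ and $r'$ are differential expressions in $E_0$.

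Now $T_0f=\dv(fV)$ with $V=\sum_\mu c_\mu e^{\mu t}\partial_\mu$. The field $V$ is admissible by \eqref{eq:P}, because $\sum c_\mu=\sum\mu c_\mu=0$. Take $E:=E_0-\pr E_0+fV$.
\end{proof}

Let $\mathcal V_K$ be the span of the eigenfunctions of $-\Delta$ with eigenvalues in $(0,K^2]$, and let $\Pi_K$ be the orthogonal projection onto it. We use the \emph{spectral inequality} of Lebeau, Robbiano and Jerison (\cite{LR}, \cite{JL}): for each nonempty open set $W'\subset M$ there is $C$ such that
\begin{equation}\label{eq:LR}
\|\psi\|\le e^{CK}\|\psi\|_{L^2(W')}\qquad\text{for all }K\ge1\text{ and }\psi\in\R\oplus\mathcal V_K.
\end{equation}
(The weighted case follows from the Riemannian one by passing to a warped product with a circle.)

\begin{lemma}\label{lm:steer}
Fix $c_0\in(0,1/2)$. Let $K\ge2$, let $k\ge K/20$ be an integer, let $\xi$ be one of the variables $x_1,y$, and let $J\subset(-1,0)$ be a compact interval of length $K^{-2}$ with right endpoint $t^*$. For each $f\in\mathcal V_K$ there is an admissible field $E$, compactly supported in
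\[ \mathrm{int}\,J\times\big(W\cap\{|\cos k\xi|<c_0\}\big), \]
such that the solution $r$ of $\mathcal Lr=\dv E$ with initial value $0$ satisfies $\Pi_Kr_{t^*}=f$ and
\[ \|E\|_{\mathcal C^N(J\times M)}+\|r\|_{\mathcal C^N(J\times M)}\le C_Ne^{CK}\|f\|\qquad\text{for all }N. \]
\end{lemma}

\begin{proof}
Let $\Theta:=\chi(8K^2(t-t_J))\,\chi_1(k\xi)\,\chi_2(z)$. Here $t_J$ is the midpoint of $J$, the function $\chi_1\ge0$ is a fixed nonzero smooth function on $\T$ supported in $\{|\cos|<c_0\}$, and $0\le\chi_2\in\mathcal C_c^\infty(Q_2)$ equals $1$ on a cube $Q_2'$. For $\psi\in\mathcal V_K$ write $\psi_t=e^{(t^*-t)\Delta}\psi$, and consider
\[ G(\psi,\psi'):=\int_J\int_M\Theta\,g^*(D\psi_t,D\psi'_t)\,dm\,dt. \]

Neither $g^*$ nor $m$ depends on $\xi$. Thus the components of $D\psi_t$ are trigonometric polynomials in $\xi$ of degree at most $K\le20k$. Sort the frequencies of such a polynomial by their residue modulo $k$. The resulting pieces are mutually orthogonal, both for $d\xi$ and for $\chi_1(k\xi)\,d\xi$. Each piece is a character times a trigonometric polynomial in $k\xi$ of degree at most $21$. By the equivalence of norms in finite dimension, the factor $\chi_1(k\xi)$ can be dropped from $G(\psi,\psi)$ at the cost of a constant.

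We then apply the Poincar\'e inequality on $\T^{n-3}\times Q_2'$, and \eqref{eq:LR} to $\psi_t$ minus a constant. Since $\psi_t$ has mean zero and $\|\psi_t\|\ge e^{-1}\|\psi\|$, we obtain $G(\psi,\psi)\ge e^{-CK}\|\psi\|^2$.

Hence there is $\psi\in\mathcal V_K$ with $G(\psi,\cdot)=\langle f,\cdot\rangle_{L^2}$ and $\|\psi\|\le e^{CK}\|f\|$. Put $E_0:=-\Theta\,g^*D\psi_t$ and solve $\mathcal Lr^0=\dv E_0$ with initial value $0$. Integration by parts gives $\langle r^0_{t^*},\psi'\rangle_{L^2}=G(\psi,\psi')$ for all $\psi'\in\mathcal V_K$, that is, $\Pi_Kr^0_{t^*}=f$. Each $\mathcal C^N$-norm of $E_0$, and therefore of $r^0$, is at most a power of $K$ times $C_N\|\psi\|$. Now take $E$ and $r'$ from Lemma \ref{lm:alg} and put $r:=r^0+r'$.
\end{proof}

\section{The Heat Equation -- Merging Solutions}\label{sc:merge}

\subsection{Parameters and Modes}\label{ss:modes}

All the Hamiltonians below will satisfy $g^*/2\le H_{pp}\le2g^*$, so the exponent $\alpha$ in Lemma \ref{lm:reg} depends only on $n$. By interpolation, there is $\sigma=\sigma(n)\in(0,1)$ with
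\begin{equation}\label{eq:interp}
\|Dw\|_{L^\infty}\le C\|w\|^\sigma\,\|w\|_{\mathcal C^{1,\alpha}}^{1-\sigma}.
\end{equation}
Put
\[ \Lambda:=5/\sigma,\qquad\gamma:=\delta/50,\qquad R:=(1+\delta/50)^{1/2}. \]
We now fix $\delta$ so small that
\begin{equation}\label{eq:delta}
(C_1+1)\delta\le\min\{\varepsilon/2,1/10\},\qquad Rq>1,\qquad R^2q\le1+\frac1{2\Lambda}.
\end{equation}
Define
\[ \nu_\ell:=R^\ell,\qquad\omega_\ell:=\nu_\ell^2h_\ell,\qquad K_\ell:=5\nu_\ell,\qquad
J_\ell:=[t_\ell+K_\ell^{-2},\,t_\ell+2K_\ell^{-2}]. \]
Since $\nu_\ell h_\ell$ grows geometrically, we have
\begin{equation}\label{eq:scales}
1/h_\ell=o(\nu_\ell),\qquad\nu_\ell=o(\omega_\ell),\qquad\omega_\ell<\omega_{\ell+1}\le\Big(1+\frac1{2\Lambda}\Big)\omega_\ell.
\end{equation}
A mode of frequency $\nu_\ell$ decays by $e^{-\omega_\ell}$ during the $\ell$-th stage. The cost $e^{C\nu_\ell}$ of steering is negligible in comparison.

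We use eigenfunctions $f_\ell=\varphi_\ell(z)\cos(k_\ell\xi_\ell)$, with $\Delta f_\ell=-\lambda_\ell f_\ell$, of two kinds.
\begin{itemize}
\item For even $\ell$, let $\xi_\ell=x_1$, $\varphi_\ell=1$ and $k_\ell=\lceil(1+\delta/10)^{1/2}\nu_\ell\rceil$. Then $\lambda_\ell=k_\ell^2$.
\item For odd $\ell$, let $\xi_\ell=y$ and $k_\ell=\lceil(\min a)^{-1/2}\nu_\ell\rceil$. Let $\varphi_\ell$ be the positive ground state of $-\Delta_z+k_\ell^2a$ on $\T^3$, normalized by $\min\varphi_\ell=1$. Testing near a minimum point of $a$ gives $\lambda_\ell=(1+o(1))\nu_\ell^2$.
\end{itemize}
The Harnack inequality and the interior gradient estimate on balls of radius $1/k_\ell$ provide a constant $C_0\ge1$ such that
\begin{equation}\label{eq:phi}
|D\varphi_\ell|\le C_0k_\ell\,\varphi_\ell,\qquad\max\varphi_\ell\le e^{C_0\nu_\ell}.
\end{equation}
Put $\lambda'_\ell:=(1-\delta/5)\lambda_\ell$ for even $\ell$, and $\lambda'_\ell:=\lambda_\ell$ for odd $\ell$. This will be the effective decay rate of the $\ell$-th mode in the $\ell$-th stage. Along even and odd $\ell$, the quotient $(\lambda_{\ell-1}-\lambda'_\ell)/\nu_\ell^2$ tends to
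\[ R^{-2}-(1+\tfrac\delta{10})(1-\tfrac\delta5)\ge0.08\,\delta\qquad\text{and}\qquad(1+\tfrac\delta{10})R^{-2}-1\ge0.07\,\delta, \]
respectively. For large $\ell$ we thus have
\begin{equation}\label{eq:gain}
(\lambda_{\ell-1}-\lambda'_\ell)\,h_\ell\ge3\gamma\,\omega_\ell.
\end{equation}
In each stage the new mode decays more slowly than the old one, although $\lambda_\ell\to\infty$.

\subsection{One Stage}

Let $\ell_0$ be a large even integer. We shall choose admissible forms $S_i$, $i\ge\ell_0$, with
\begin{equation}\label{eq:S}
\supp S_i\subset\mathrm{int}\,J_i\times W,\qquad\|S_i\|_{\mathcal C^N}\le\exp(C_N\nu_i-\gamma\omega_i)\quad\text{for all }N,
\end{equation}
where $C_N$ is independent of $i$ and $\ell_0$. We put
\[ H^\ell:=H_0+\sum_{\ell_0\le i<\ell}H_{S_i}\qquad(\ell_0\le\ell\le\infty). \]
For each $N$, the bounds in \eqref{eq:S} are summable in $i$. Hence, if $\ell_0$ is large, all the $H^\ell$ including $H^\infty$ are smooth off the zero section, are bounded in $\mathcal C^3$ independently of $\ell$ and $\ell_0$, and satisfy \eqref{eq:ell} with $C_1+1$ in place of $C_1$. By Lemma \ref{lm:real}, $u$ solves \eqref{eq:heat} for each of them.

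We say that the construction has \emph{reached stage $\ell$} if we have forms $S_i$ as in \eqref{eq:S} for $\ell_0\le i<\ell$, and a solution $v=u+w$ of \eqref{eq:heat} for $H^\ell$ on $[-1,t_\ell]$, with the following properties.
\begin{itemize}
\item[(a)] $\|w_{-1}\|\le1$ and $\int_Mw_t\,dm=0$ for all $t$.
\item[(b)] $|Dw|\le e^{-4\omega_{\ell_0}}$ on $[-1,t_{\ell_0}]$, and $|Dw|\le e^{-4\omega_i}$ on $[t_i,t_{i+1}]$ for $\ell_0\le i<\ell$.
\item[(c)] $w_{t_\ell}=\varphi\cos(k_{\ell-1}\xi_{\ell-1})+\eta$, where $\varphi=\varphi(y,z)$ is smooth and positive, and is a multiple of $\varphi_{\ell-1}$ if $\ell$ is even. With $A_\ell:=\min\varphi$,
\[ \max\varphi\le e^{C_0\nu_\ell}A_\ell,\qquad\|\eta\|\le e^{-\gamma\omega_\ell}A_\ell,\qquad A_\ell\le e^{-\Lambda\omega_\ell}. \]
\end{itemize}
Stage $\ell_0$ is reached with $w_t=c\,e^{-\lambda_{\ell_0-1}t}f_{\ell_0-1}$ for sufficiently small $c>0$. Indeed, this function is independent of $x$, so that $u+w$ solves the equation for $H_0$.

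Property (b) guarantees that later corrections do not alter the past.

\begin{lemma}\label{lm:past}
If stage $\ell$ has been reached, then $v$ also solves \eqref{eq:heat} on $[-1,t_\ell]$ for the Hamiltonian $H^\ell+\sum_{i\ge\ell}H_{S_i}$, for any finite or infinite choice of further forms as in \eqref{eq:S}.
\end{lemma}

\begin{proof}
On $[t_i,t_{i+1}]\times W$ with $i<\ell$, we have
\[ \clock(Dv)\le t_{i+1}+Ce^{-4\omega_i}<t_{i+1}+K_{i+1}^{-2}\le\min J_\ell. \]
In the same way, $\clock(Dv)<\min J_{\ell_0}$ on $[-1,t_{\ell_0}]\times W$. Thus all the further terms vanish near $Dv$.
\end{proof}

\begin{prop}\label{pr:step}
If $\ell_0$ is sufficiently large and stage $\ell\ge\ell_0$ has been reached, then $S_\ell$ can be chosen and $v$ can be extended so that stage $\ell+1$ is reached.
\end{prop}

\begin{proof}
We drop the index $\ell$ from $A,\nu,\omega,h,K,J$. We write $k=k_{\ell-1}$, $\xi=\xi_{\ell-1}$ and $t^*=\max J$. For large $\ell$ we have $k\ge K/20$, $f_\ell\in\mathcal V_K$ and $t^*-t_\ell=o(h)$.

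\medskip

\emph{Step 1: removing the error and planting the new mode.}
Let
\[ w^0_t:=e^{(t-t_\ell)\Delta}(\varphi\cos k\xi),\qquad\eta_t:=e^{(t-t_\ell)\Delta}\eta. \]
By (a), $\eta$ has mean zero. Apply Lemma \ref{lm:steer}, with a constant $c_0$ to be fixed in Step 2, to
\[ f:=e^{-\gamma\omega}A\,f_\ell-\Pi_K\eta_{t^*}. \]
By (c) and \eqref{eq:phi}, $\|f\|\le e^{C\nu-\gamma\omega}A$. We obtain $E$ and $r$, which we extend by $0$ to earlier times. The function $\overline w:=w^0+\eta_t+r$ solves $\mathcal L\overline w=\dv E$ on $[t_\ell,t^*]$, with $\overline w_{t_\ell}=w_{t_\ell}$. Since $J$ begins a time $K^{-2}$ after $t_\ell$, the smoothing property of $e^{t\Delta}$ gives, on $J\times M$,
\begin{equation}\label{eq:small}
\|E\|_{\mathcal C^N}+\|\overline w-w^0\|_{\mathcal C^N}\le C_Ne^{C\nu-\gamma\omega}A,\qquad\|w^0\|_{\mathcal C^N}\le C_Ne^{C\nu}A.
\end{equation}
Moreover,
\begin{equation}\label{eq:split}
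\overline w_{t^*}=w^0_{t^*}+e^{-\gamma\omega}A\,f_\ell+\eta',\qquad\eta'\perp\R\oplus\mathcal V_K,\qquad\|\eta'\|\le A.
\end{equation}

\emph{Step 2: the choice of $S_\ell$.}
Consider the admissible field $Y:=\partial_\xi-\pr\,\partial_\xi$. We claim that $|Dw^0(Y)|\ge cA$ on $\supp E$, provided $c_0$ is small.

If $\xi=x_1$, then $Y=\partial_\xi$ and $w^0_t=e^{-k^2(t-t_\ell)}(e^{(t-t_\ell)\Delta}\varphi)\cos k\xi$. The claim follows from the maximum principle and from $k^2(t-t_\ell)\le1$. If $\xi=y$, then $w^0_t=e^{-\lambda_{\ell-1}(t-t_\ell)}\varphi\cos k\xi$, and \eqref{eq:phi} yields
\[ |Dw^0(Y)|\ge c\,k\varphi\,\big(|\sin k\xi|-C|\cos k\xi|\big). \]
This proves the claim for a suitable $c_0$, independent of $\ell$.

By \eqref{eq:small} and \eqref{eq:scales}, we also have $|D\overline w(Y)|\ge cA$ on $\supp E$, with a smaller $c$. We may therefore define
\[ S_\ell:=\frac{E\otimes Y+Y\otimes E}{D\overline w(Y)}-\frac{D\overline w(E)}{D\overline w(Y)^2}\,Y\otimes Y, \]
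extended by $0$ outside $\supp E$. This form is smooth and admissible, and it satisfies $S_\ell\,D\overline w=E$. The bound \eqref{eq:S} follows from \eqref{eq:small}, because the factors $A$ cancel.

Put $\mathcal A:=H^{\ell+1}_{pp}(X,Du_t)$. By \eqref{eq:lin0} and Lemma \ref{lm:real}, during the $\ell$-th stage
\[ \dv(\mathcal A\,D\cdot)=\Delta-\delta\,b(X,Du_t)\Delta_x+\dv(S_\ell\,D\cdot). \]
The middle term vanishes up to time $t^*$ by Lemma \ref{lm:well}(ii). Thus $\overline w$ solves the linearized equation
\begin{equation}\label{eq:lin}
\partial_t\overline w=\dv(\mathcal A\,D\overline w)
\end{equation}
on $[t_\ell,t^*]$. We extend it to $[t_\ell,t_{\ell+1}]$ by solving \eqref{eq:lin}.

\medskip

\emph{Step 3: the nonlinear error.}
Extend $v$ to $[t_\ell,t_{\ell+1}]$ by the heat flow of $H^{\ell+1}$. By Lemma \ref{lm:past}, $v$ solves this equation on all of $[-1,t_{\ell+1}]$. Property (a) persists by conservation of mass. Lemma \ref{lm:reg} bounds $\|w_t\|_{\mathcal C^{1,\alpha}}$ independently of $\ell$ and $\ell_0$, while \eqref{eq:contr} and (c) give
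\[ \|w_t\|^2+\int_{t_\ell}^{t}\|Dw\|^2\,dt'\le e^{o(\omega)}A^2\qquad(t_\ell\le t\le t_{\ell+1}). \]
Since $A^\sigma\le e^{-5\omega}$, it follows from \eqref{eq:interp} that
\[ |Dw|\le e^{-5\omega+o(\omega)}\qquad\text{on }[t_\ell,t_{\ell+1}]\times M. \]
This proves (b) for $i=\ell$.

The Hamiltonian $H^{\ell+1}$ is quadratic in $p$ except over $\supp\chi_0$ and over $W$. On these sets $|Du_t|\ge c|t|\ge2|Dw|$, by Lemma \ref{lm:well}(i) and \eqref{eq:P}. The third $p$-derivatives of $H^{\ell+1}$ are at most $C/|p|$. Taylor's formula therefore shows that
\[ \partial_tw=\dv(\mathcal A\,Dw+\mathcal R),\qquad|\mathcal R|\le C|t|^{-1}|Dw|^2. \]
Subtracting \eqref{eq:lin} and testing with $w-\overline w$, we obtain
\begin{equation}\label{eq:nl}
\|w_{t_{\ell+1}}-\overline w_{t_{\ell+1}}\|\le C\Big(\int_{t_\ell}^{t_{\ell+1}}\|\mathcal R\|^2\,dt\Big)^{1/2}\le e^{-4\omega}A.
\end{equation}

\emph{Step 4: the linear evolution after $t^*$.}
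Now $S_\ell=0$, and we follow the three terms of \eqref{eq:split} separately.

The \emph{old mode} does not feel the well. It is independent of $x$ if $\ell$ is even, and $b(X,Du_t)=0$ throughout the stage if $\ell$ is odd. Hence it continues as $w^0$, and
\begin{equation}\label{eq:old}
\|w^0_{t_{\ell+1}}\|\le A\exp\big(-\lambda_{\ell-1}h+o(\omega)\big).
\end{equation}

The \emph{remainder} $\eta'$ evolves by $e^{t\Delta}$ until time $t_\ell+h/5$, and its norm does not increase afterwards. Its final norm is thus at most
\begin{equation}\label{eq:tail}
A\exp\big(-K^2(h/5-2K^{-2})\big)\le e^{-4\omega}A.
\end{equation}

The \emph{new mode} has the final value $\varphi^+\cos(k_\ell\xi_\ell)$ with $\varphi^+>0$. We claim that $A^+:=\min\varphi^+$ satisfies
\begin{equation}\label{eq:new}
A\exp\big(-\gamma\omega-\lambda'_\ell h-o(\omega)\big)\le A^+\le e^{-\omega/2}A,\qquad\max\varphi^+\le e^{C_0\nu}A^+.
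\end{equation}
For odd $\ell$ this is immediate, as $\varphi^+=e^{-\gamma\omega}A\,e^{-\lambda_\ell(t_{\ell+1}-t^*)}\varphi_\ell$.

For even $\ell$, the coefficient $b(X,Du_t)$ depends only on $(t,y,z)$. The new mode therefore equals $e^{-\gamma\omega}A\,e^{-\lambda_\ell(t-t^*)}\phi_t(y,z)\cos(k_\ell x_1)$, where
\[ \partial_t\phi=\Delta\phi+\delta\lambda_\ell\,b(X,Du_t)\,\phi,\qquad\phi_{t^*}=1. \]
The maximum principle gives $1\le\phi_t\le e^{\delta\lambda_\ell(t-t^*)}$, and hence the upper bound for $A^+$. During the middle fifth of the stage, $b=1$ on the ball $B_\ell$ of Lemma \ref{lm:well}(iii). The first Dirichlet eigenvalue of $B_\ell$ is at most $C|t_\ell|^{-2}$. Its positive eigenfunction, normalized to have maximum $1$, has integral at least $c|t_\ell|^4$. Comparison with this eigenfunction shows that, at time $t_\ell+3h/5$,
\[ \int\phi_t\,dm\ge c|t_\ell|^4\exp\Big(\big(\delta\lambda_\ell-C|t_\ell|^{-2}\big)\frac h5\Big)\ge\exp\Big(\frac{\delta\lambda_\ell h}5-o(\omega)\Big). \]
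This integral is nondecreasing in time. During the last fifth of the stage, $\phi$ evolves by $e^{t\Delta}$. The kernel of $e^{(h/5)\Delta}$ lies between $e^{-C/h}$ and $e^{C/h}$, and $1/h=o(\nu)$. This proves \eqref{eq:new}.

\medskip

\emph{Step 5: conclusion.}
Write $w_{t_{\ell+1}}=\varphi^+\cos(k_\ell\xi_\ell)+\eta^+$ and $A_{\ell+1}=A^+$. By \eqref{eq:new}, $A^+\ge e^{-3\omega/2}A$. Combining \eqref{eq:nl}, \eqref{eq:old}, \eqref{eq:tail}, \eqref{eq:new} and \eqref{eq:gain}, we find
\[ \frac{\|\eta^+\|}{A^+}\le\exp\big(\gamma\omega-3\gamma\omega+o(\omega)\big)+2e^{-5\omega/2}\le e^{-\gamma\omega_{\ell+1}}. \]
Finally, $A^+\le e^{-(\Lambda+1/2)\omega_\ell}\le e^{-\Lambda\omega_{\ell+1}}$ by \eqref{eq:scales}. Thus (c) holds at stage $\ell+1$.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}

Iterate Proposition \ref{pr:step}, and let $F$ be the Finsler structure with Hamiltonian $H^\infty$. It is smooth, strongly convex and reversible, and $\kappa_M,\kappa_M^*\ge1-\varepsilon$ by \eqref{eq:delta}. The function $u$ solves its heat equation on $[-1,0]$. By Lemma \ref{lm:past}, so does $v=u+w$ on $[-1,0)$. Property (c) and \eqref{eq:contr} give
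\begin{equation}\label{eq:decay}
\|w_t\|\le e^{-\omega_\ell}\qquad\text{for }t_\ell\le t<0,\ \ell\ge\ell_0.
\end{equation}
Hence $v$ extends continuously in $L^2$ to $t=0$, with $v_0=u_0$. In Appendix \ref{ap:2} we check that this extension is $\mathcal C^\infty$.

On the other hand, (c) implies $\|w_{t_\ell}\|\ge cA_\ell-e^{-\gamma\omega_\ell}A_\ell>0$ for all large $\ell$. By \eqref{eq:contr}, it follows that $v_t\ne u_t$ for every $t<0$. Thus $P_tu_{-t}=P_tv_{-t}$ shows that $P_t$ is not injective for $0<t\le1$. For larger $t$, use the semigroup property.\hspace*{\fill}\rule{1.2ex}{1.2ex}

\section{The Gradient Flow of the Entropy}

\begin{cor}
For the Finsler space of Theorem \ref{th:main}, two different gradient flow curves of the relative entropy in the $L^2$-Wasserstein space merge in finite time. Both consist of measures with smooth positive densities.
\end{cor}

\begin{proof}
The solutions $u$ and $v$ are bounded and have the same mass. Hence there are constants $c,c'>0$ such that $cu_t+c'$ and $cv_t+c'$ are positive probability densities. These again solve the heat equation. As $F$ is reversible, they define gradient flows of the entropy by \cite[Theorem 7.8]{OS1}.
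\end{proof}

\begin{remark}\rm
(i) Neither of two merging solutions can be constant. For any solution $u$ and any constant $c$, the function $I(t)=\|u_t-c\|^2$ satisfies $I'=-4\mathcal E(u_t)$ and $I''=4\|\bm\Delta u_t\|^2$, where $\mathcal E$ is the energy. The Cauchy--Schwarz inequality then makes $\log I$ convex, so $I$ cannot reach $0$ in finite time. This classical argument applies to all $2$-homogeneous gradient flows (cf.\ \cite{BB}). Theorem \ref{th:main} shows that it has no counterpart for differences of solutions.

(ii) Our construction uses five dimensions, and it uses the freedom to perturb $F$ by non-analytic terms depending on the base point. It does not decide backward uniqueness in dimensions $2$, $3$ and $4$, nor for real analytic or locally Minkowskian metrics. The metric is close to a Riemannian one in the sense of $\kappa_M$ and $\kappa_M^*$ only, and we do not claim closeness in $\mathcal C^\infty$.
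\end{remark}

\section{Appendix}

\subsection{Proof of Lemma \ref{lm:reg}}\label{ap:1}

We follow the constants through the argument of \cite[Chapter 4]{OS1}; see also \cite[Chapters III and V]{LSU}. The solution is $H^2_{\mathrm{loc}}$ in space by \cite[Theorem 4.6]{OS1}. Differentiating \eqref{eq:heat}, we see that each $v_k=\partial v/\partial X^k$ solves
\[ \partial_tv_k=\sum_i\frac{\partial}{\partial X^i}\Big(\sum_jH_{p_ip_j}\frac{\partial v_k}{\partial X^j}+G_{ik}\Big),\qquad|G|\le C(n,\lambda,L,m)\,|Dv|. \]
The energy inequality bounds $Dv$ in $L^2$ by $C\|v_{-1}\|$. If $Dv\in L^p$ with $p\ge2$, then testing with $|v_k|^{p-2}v_k$ times a cut-off in time gives a bound in $L^{p(n+2)/n}$ on a slightly shorter time interval. After finitely many steps, $G$ is bounded in $L^{2(n+2)}$. The De Giorgi--Nash--Moser estimate now bounds $v_k$ in a H\"older norm, whose exponent depends only on $n$ and $\lambda$. All the bounds are linear in $\|v_{-1}\|$.

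\subsection{Smoothness of $v$ up to the merging time}\label{ap:2}

On $[-1,t_{\ell_0}]$ the function $w$ is explicit and smooth. For $t_{\ell_0-1}\le t<0$ it solves $\partial_tw=\dv\,\Psi(t,X,Dw)$, where
\[ \Psi(t,X,p):=H^\infty_p(X,Du_t+p)-H^\infty_p(X,Du_t). \]
Wherever $H^\infty$ is not quadratic, we have $|Du_t|\ge c|t|$. Hence $\Psi$ is smooth on $\{|p|\le c|t|/2\}$, and its derivatives of order $N$ in $(t,X,p)$ are at most $C_N|t|^{1-N}$. By (b), $Dw$ stays in $\{|p|\le c|t|/4\}$.

Given a point $(t',X')$, put $\tau=|t'|$ and
\[ \widetilde w(\tilde t,\widetilde X):=\tau^{-2}\,w(t'+\tau^2\tilde t,\,X'+\tau\widetilde X). \]
On a backward cylinder of fixed size, $\widetilde w$ has bounded gradient. It solves a uniformly parabolic quasilinear equation whose coefficients have all derivatives bounded independently of $(t',X')$. The interior H\"older estimate for the gradient and the Schauder estimates \cite{LSU} bound all derivatives of $\widetilde w$ on a smaller cylinder. Thus each derivative of $w$ is bounded by a power of $1/|t|$.

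By \eqref{eq:decay} and \eqref{eq:scales}, $\|w_t\|$ tends to $0$ faster than any power of $|t|$. Interpolating on the same cylinders, we conclude that all derivatives of $w$ tend uniformly to $0$ as $t\uparrow0$. Therefore $v\in\mathcal C^\infty([-1,0]\times M)$.

\end{document}
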